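\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,bbm,mathrsfs,geometry}

\title{Steenrod indecomposables, Steenrod modules and the Adams $E_2$-term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomial functor, symmetric power, Steenrod algebra, Peterson hit problem, algebraic transfer, functor cohomology.}
\subjclass[2020]{Primary 55S10, 55T15; Secondary 18A25, 20G10}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kf}{\mathbbm{k}}
\newcommand{\fp}{{\mathbb{F}_p}}
\newcommand{\ft}{{\mathbb{F}_2}}
\newcommand{\fq}{{\mathbb{F}_q}}
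\newcommand{\nat}{\mathbb{N}}
\newcommand{\f}{\mathscr{F}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\calc}{\mathscr{C}}
\newcommand{\calm}{\mathscr{M}}
\newcommand{\calq}{\mathscr{Q}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\strunc}{\overline{S}}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\cre}{\mathrm{cr}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $Q^*$ be the indecomposables for the action of the algebra $\cala$ of Steenrod reduced powers on the symmetric power functors over $\fp$. Modulo functors of lower polynomial degree, the iterated extensions of the functors $Q^j$, for $j$ in a stable range, are shown to form a category equivalent to that of the finite $\cala$-modules concentrated in that range. Hence the Peterson hit problem determines the entire cohomology of $\cala$, with its products.

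Explicit isomorphisms are also given. At the prime $2$, the Adams $E_2$-term in any given internal degree is obtained from the homology of one square-zero operator acting on a single representation $Q^n(V)$.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric algebra $S^*(V)$ on a finite-dimensional $\fp$-vector space is a module over the algebra $\cala$ of Steenrod reduced powers, which for $p=2$ is the whole Steenrod algebra. The Peterson hit problem asks for the indecomposables $Q^*(V):=\fp\otimes_\cala S^*(V)$, together with their dependence on $V$; see Walker and Wood \cite{WW}.

Much of the interest of the problem comes from the hope of reaching $\ext_\cala^{*,*}(\ft,\ft)$, the $E_2$-term of the Adams spectral sequence, by representation theory. The link used so far is Singer's algebraic transfer \cite{Singer}, which in dual form is a map
\[
\tor^\cala_{s,s+n}(\ft,\ft)\longrightarrow Q^n(V)^{GL(V)},\qquad \dim V=s.
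\]
This is bijective for $s\leq 3$ \cite{Singer,Boardman}. In general it is not injective \cite{Singer,BHH}, and recent counterexamples to Singer's conjecture \cite{Sum,Phuc} show that it is not surjective either. The transfer therefore leaves open whether $Q^*$ determines the cohomology of $\cala$. The purpose of this paper is to prove that it does.

The starting point is the work of Powell \cite{Powell}. He treats $Q^n$ as an object of the category $\f$ of functors on finite-dimensional $\fp$-vector spaces and isolates its top part $Q^n/Q^n[d-1]$, where $Q^n[d-1]$ is the image of the largest subfunctor of $S^n$ of polynomial degree less than $d$. He singles out the {\em stable range} $d\geq 2(n-d)$, in which he conjectures a form of periodicity at the prime $2$. Here it is shown that this range already encodes the finite $\cala$-modules and all their extensions.

Let $\calc_d$ be the quotient of the category of finite functors by those of degree less than $d$; thus $Q^n$ and $Q^n/Q^n[d-1]$ are isomorphic in $\calc_d$. Let $\calm_{[a,b]}$ be the category of finite-dimensional graded right $\cala$-modules concentrated in degrees $a,\ldots,b$, with operations lowering degree as in homology. For such a module, put $\Theta M:=M\otimes_\cala S^*$. The simple module of degree $j$ is sent to $Q^j$.

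\begin{THM}\label{THM:1}
(Theorem \ref{thm:equivalence} and Corollary \ref{cor:yoneda}.)
Let $d<n$ satisfy $d\geq 2(n-d)+2$, and let $\calq\subset\calc_d$ be the full subcategory of iterated extensions of $Q^{d+1},\ldots,Q^n$. Then $\Theta$ is an equivalence of exact categories
\[
\Theta:\calm_{[d+1,n]}\stackrel{\cong}{\longrightarrow}\calq .
\]
Hence, for all $s$ and for $d<j\leq j+t\leq n$, there are isomorphisms, compatible with Yoneda products,
\[
\ext^{s,t}_\cala(\fp,\fp)\cong\ext^s_\calq(Q^{j+t},Q^j).
\]
This group is a direct summand of $\ext^s_{\calc_d}(Q^{j+t},Q^j)$.
\end{THM}

Every $t$ is allowed once $d$ is large. The definition of $\calq$ uses only the functors $Q^j$ as objects of $\calc_d$, and no longer mentions the Steenrod action.

The cohomology can also be extracted directly from one functor $Q^n$. For any functor $F$ and vector space $W$, Section \ref{sect:bar} defines a complex $C^k_\bullet(F;W)$. Its $s$th term is a sum of direct summands of $F(\mathbb{F}_p^{k+s}\oplus W)$ and its differential identifies adjacent variables.

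\begin{THM}\label{THM:2}
(Theorem \ref{thm:bar}.)
Let $k\geq\max(1,2t)$. For all $s$ there is an isomorphism, natural in $W$,
\[
H_s\big(C^k_\bullet(Q^{k+t};W)\big)\cong\tor^\cala_s\big(\fp,S^*(W)\big)^t .
\]
In particular, for $W=0$ the left hand side is dual to $\ext^{s,t}_\cala(\fp,\fp)$.
\end{THM}

This complex only depends on $Q^{k+t}/Q^{k+t}[k-1]$. The case $s=0$ therefore shows that the stable range also determines the whole of $Q^*$.

Finally, at the prime $2$, there are two formulae in the setting that Singer had in mind, namely that of a single representation of a general linear group. Let $q\geq4$ be a power of $2$. The maps $a\mapsto a+b$ and $a\mapsto ca$ of $\fq$ induce automorphisms $\tau_b$ and $\sigma_c$ of the $\ft$-vector space $V_q$ with basis $\{x_a\mid a\in\fq\}$. The element
\[
u:=\sum_{b\in\mathbb{F}_q^\times}b^{-1}\tau_b\ \in\ \fq[GL(V_q)]
\]
has square zero.

\begin{THM}\label{THM:3}
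(Theorems \ref{thm:operator} and \ref{thm:GL}.)
Let $p=2$, $0\leq t\leq q/2$ and $0\leq s\leq q-2$.
\begin{enumerate}
\item
In the homology $\ker u/\mathrm{im}\,u$ of $\fq\otimes Q^{q+t}(V_q)$, the subspace on which each $\sigma_c$ acts by $c^{-s}$ is isomorphic to $\fq\otimes\tor^\cala_{s,t}(\ft,\ft)$.
\item
Write $\widehat{Q}:=Q^{q+t}/Q^{q+t}[q-1]$. For $\dim V$ sufficiently large,
\[
\ext^{s,t}_\cala(\ft,\ft)\cong H^{q-1+s}\big(GL(V);\hom(\widehat{Q}(V),V)\big).
\]
\end{enumerate}
\end{THM}

All the proofs use the fact that $S^*$ is flat over $\cala$ in the stable range, modulo functors of low degree. The model for this is Thom's theorem that $H^*(MO)$ is free \cite{Thom}. The proof given here uses Weyl functors, whose relevance to the hit problem goes back to Walker and Wood \cite{WWtab}. Flatness gives the exactness of $\Theta$. It is not enough for full faithfulness, because the groups $\ext^i_\f(S^a,S^b)$ do not vanish for $i>0$. The main step for Theorem \ref{THM:1} is to show that these groups, computed by Franjou, Friedlander, Scorichenko and Suslin \cite{FFSS}, are themselves flat over $\cala$ in a sufficient range.

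The closest earlier comparison of Steenrod modules with functors is that of Henn, Lannes and Schwartz \cite{HLS} and Kuhn \cite{KuhnI}. It annihilates every finite module concentrated in positive degrees, whereas these are the modules detected here. The complex of Theorem \ref{THM:2} is a form of the bar construction of Dold and Puppe \cite{DP}. The operator $u$ comes from a shifted cyclic subgroup in the sense of Carlson \cite{Carlson}; such operators on permutation representations have recently been used to study periodicity in \cite{HKPSYZ}.

Two limitations should be noted. The number of variables grows with $t$, whereas the transfer uses only $s$ variables, and no new group $\ext^{s,t}_\cala$ is calculated here. At odd primes the results concern the reduced powers, without the Bockstein.

\bigskip
{\bf Organization of the paper:}
Section \ref{sect:background} sets up the categories involved and Section \ref{sect:flat} proves flatness. Theorem \ref{THM:2} is deduced in Section \ref{sect:bar}. Section \ref{sect:ext} studies extensions of $S^m$ by $Q^j$, which leads to Theorem \ref{THM:1} in Section \ref{sect:equivalence}. The prime $2$ is the subject of Section \ref{sect:two}.

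\begin{nota}
From now on $\kf=\fp$, and $^\sharp$ denotes the linear dual. The algebra $\cala$ is graded by $|P^i|=i(p-1)$, with $P^i=Sq^i$ for $p=2$.
\end{nota}

\section{Functors and Steenrod modules}
\label{sect:background}

This section fixes conventions. References for the standard facts are \cite{KuhnI,KuhnII,Powell}.

\subsection{Polynomial functors}

A functor in $\f$ is finite if it has a finite composition series. The functors of polynomial degree at most $d$ form a Serre subcategory $\f_d$, and $p_dF$ denotes the largest subfunctor of $F$ in $\f_d$. The tensor, symmetric, divided, exterior and $p$-truncated symmetric powers are written $T^r$, $S^r$, $\Gamma^r$, $\Lambda^r$ and $\strunc^r$. They are finite of degree $r$. Every simple functor of degree $r$ embeds in $T^r$.

\begin{nota}
Let $x_1,\ldots,x_r$ be the standard basis of $\kf^r$. For $F\in\f$, the cross-effect $\cre_r(F;W)\subset F(\kf^r\oplus W)$ is the intersection of the kernels of the $r$ maps induced by setting one of the $x_i$ to zero.
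\end{nota}

The cross-effect is a natural direct summand. It is exact in $F$ and vanishes on $\f_{r-1}$. Writing $\overline{P}:=x\kf[x]$, there is an isomorphism of $\cala$-modules
\begin{equation}\label{eqn:cross}
\cre_r(S^*;W)\cong\overline{P}^{\otimes r}\otimes S^*(W).
\end{equation}
The monomial $x_1\cdots x_r$ is non-zero in $\cre_r(Q^r;0)$, so $Q^r$ has degree exactly $r$.

\begin{lem}\label{lem:quotient}
Let $X$ and $F$ be finite functors, and suppose that $\ext^i_\f(X,G)=0$ for $i\leq1$ and all finite $G\in\f_{d-1}$.
\begin{enumerate}
\item The map $\hom_\f(X,F)\to\hom_{\calc_d}(X,F)$ is bijective.
\item If the hypothesis also holds for $i=2$ and $\ext^1_\f(X,F)=0$, then $\ext^1_{\calc_d}(X,F)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The category $\calc_d$ is obtained by inverting the morphisms with kernel and cokernel in $\f_{d-1}$, and these admit a left and a right calculus of fractions. By the long exact sequences, $\hom_\f(X,-)$ inverts them. This gives (1). Under the hypothesis of (2), $\ext^1_\f(X,-)$ also inverts them.

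An extension of $X$ by $F$ in $\calc_d$ can be represented by a morphism $E\to X$ of finite functors. Its cokernel is a quotient of $X$ in $\f_{d-1}$, hence is zero. Its kernel $F'$ is isomorphic to $F$ in $\calc_d$, so $\ext^1_\f(X,F')=0$ and the morphism splits.
\end{proof}

\subsection{Modules}

Left $\cala$-modules are graded cohomologically and are bounded below. Let $\calm$ be the category of right $\cala$-modules that are graded homologically and bounded above. For $M\in\calm$ and a left module $N$, the vector space $M\otimes_\cala N$ is the quotient of $\bigoplus_jM_j\otimes N^j$ by the usual relations. Its derived functors are written $\tor_s(M,N)$.

Let $\kf[j]$ and $\cala[j]$ be the simple and the free right module generated in degree $j$. Then $\cala[j]\otimes_\cala N=N^j$ and $\tor_s(\kf[j],N)=\tor^\cala_s(\kf,N)^j$. The minimal free resolution $R_\bullet$ of $\kf[j]$ has terms
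\begin{equation}\label{eqn:minimal}
R_s=\bigoplus_{t\geq s}\tor^\cala_{s,t}(\kf,\kf)\otimes\cala[j-t].
\end{equation}
For $M$ finite-dimensional, the connecting morphisms define a duality
\begin{equation}\label{eqn:duality}
\ext^s_\calm(M,\kf[k])\cong\tor_s(M,\Sigma^k\kf)^\sharp .
\end{equation}
In particular $\ext^s_\calm(\kf[j+t],\kf[j])\cong\ext^{s,t}_\cala(\kf,\kf)$.

Dividing a right module by its elements of degree less than $a$ is an exact operation. For $a\leq m\leq b$, it sends $\cala[m]$ to the projective object of $\calm_{[a,b]}$ that represents $M\mapsto M_m$. Applying it to minimal resolutions shows that $\ext$ groups in $\calm_{[a,b]}$ agree with those in $\calm$.

The free unstable module on a class of degree $a$ is denoted $F(a)$; thus $F(1)\subset\kf[x]$ has basis $x,x^p,x^{p^2},\ldots$. By Milnor's description of the dual of $\cala$, a finite-dimensional left module is a representation of an affine group scheme. Consequently, for a left module $E$ of finite type and a strict polynomial functor $G$, the graded space $G(E)$ is an $\cala$-module. This is natural in $E$, exact in $G$ and compatible with tensor products (cf.\ \cite{Hai}).

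The following isomorphisms of $\cala$-modules are used; see \cite{KuhnI} for the first two and \cite[Section 5]{Powell} for the third:
\begin{equation}\label{eqn:standard}
\Gamma^a(F(1))\cong F(a)\cong\hom_\f(S^a,S^*),\qquad
(p_eS^*/p_{e-1}S^*)(V)\cong\strunc^e(V\otimes F(1)).
\end{equation}

\section{Flatness in the stable range}
\label{sect:flat}

The aim of this section is to bound the polynomial degree of the higher derived functors of the indecomposables of $S^*$.

\begin{defn}
For a real number $w$, a left module $N$ is {\em $w$-flat} if $\tor^\cala_s(\kf,N)^j=0$ whenever $s\geq1$ and $j<w+s$.
\end{defn}

\begin{lem}\label{lem:flat}
\
\begin{enumerate}
\item The $w$-flat modules are closed under extensions, direct summands and increasing unions.
\item A module concentrated in degrees $\geq w$ is $w$-flat.
\item If $N$ is $w$-flat and $N'$ is concentrated in degrees $\geq v$, then $N\otimes N'$ is $(w+v)$-flat.
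\item The quotient of a $w$-flat module by a submodule concentrated in degrees $\geq w+1$ is $w$-flat.
\item The module $F(a)$ is $2a$-flat.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement is clear. If $N$ is concentrated in degrees $\geq w$, then $\tor^\cala_s(\kf,N)$ is concentrated in degrees $\geq w+s$ for all $s\geq0$, by (\ref{eqn:minimal}). This gives (2) and, with the long exact sequence, (4). For (3), filter $N'$ by degree. The quotients give sums of suspensions of $N$, and (2) applies to the sufficiently connected terms of the filtration. Finally, the kernel of $\Sigma^a\cala\to F(a)$ is concentrated in degrees $\geq2a+1$, so (5) follows from (4).
\end{proof}

\begin{prop}\label{prop:tensor}
For $r\in\nat$, the module $F(1)^{\otimes r}$ is $\frac{3r}{2}$-flat.
\end{prop}

\begin{proof}
The case $r=0$ follows from Lemma \ref{lem:flat}(2), so suppose $r>0$. Write $E=F(1)$, and let $E'\subset E$ be the submodule spanned by $x^p,x^{p^2},\ldots$. The strict polynomial functor $T^r$ is projective, hence has a finite filtration with quotients Weyl functors $W_\lambda$ (see \cite[Section 4]{Powell}). It therefore suffices to treat $W_\lambda(E)$ for a partition $\lambda=(\lambda_0,\lambda_1,\ldots)$ of $r$.

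Put $\mu=(\lambda_1,\lambda_2,\ldots)$. By \cite[Section II.3]{ABW}, $W_\lambda$ is the quotient of $\bigotimes_i\Gamma^{\lambda_i}$ by relations each involving two adjacent rows. Moreover, the semistandard tableaux of shape $\lambda$ in the letters $x<x^p<\cdots$ give a basis of $W_\lambda(E)$. The first fact provides an $\cala$-linear map
\[
\pi:\Gamma^{\lambda_0}(E)\otimes W_\mu(E')\longrightarrow W_\lambda(E).
\]
The source has a basis of pairs consisting of a weakly increasing row of length $\lambda_0$ and a semistandard tableau of shape $\mu$ without the letter $x$. Those pairs which together form a semistandard tableau are sent to the basis of the target. Thus $\pi$ is surjective.

In any other pair, the letter $x$ occurs fewer than $\lambda_1$ times. Such a pair has at least $r-\lambda_1+1\geq\frac r2+1$ letters of degree $\geq2$, hence has degree at least $\frac{3r}2+1$. So $\ker\pi$ is concentrated in degrees $\geq\frac{3r}2+1$.

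By (\ref{eqn:standard}), the source of $\pi$ is the tensor product of $F(\lambda_0)$ with a module concentrated in degrees $\geq2(r-\lambda_0)$. It is therefore $2r$-flat, and Lemma \ref{lem:flat}(4) applies.
\end{proof}

\begin{prop}\label{prop:flat}
For $d\geq1$ and all $V$, the module $(S^*/p_{d-1}S^*)(V)$ is $\frac{3d}2$-flat.
\end{prop}

\begin{proof}
It suffices to show that $\strunc^e(V\otimes F(1))$ is $\frac{3e}2$-flat for each $e$. After choosing a basis of $V$, this module is a sum of tensor products $\bigotimes_l\strunc^{a_l}(F(1))$ with $\sum a_l=e$.

If $a<p$, then $\strunc^a(F(1))$ is a direct summand of $F(1)^{\otimes a}$. If $a\geq p$, a non-zero monomial of $\strunc^a(F(1))$ has at most $p-1$ factors equal to $x$. Its degree is then at least $a+(p-1)(a-p+1)\geq\frac{3a}2$.

Each tensor product is thus a summand of $F(1)^{\otimes r}\otimes N'$, for some $r\leq e$ and some $N'$ concentrated in degrees $\geq\frac32(e-r)$. The result follows from Proposition \ref{prop:tensor} and Lemma \ref{lem:flat}(3).
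\end{proof}

\begin{cor}\label{cor:flat}
\
\begin{enumerate}
\item For $r\geq1$, the module $\overline{P}^{\otimes r}\otimes S^*(W)$ is $\frac{3r}2$-flat.
\item For $s\geq1$, the finite functor $\tor^\cala_s(\kf,S^*)^j$ is zero or has degree at most $\frac23(j-s)$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\cre_r$ vanishes on $p_{r-1}S^*$, the module (\ref{eqn:cross}) is a summand of $(S^*/p_{r-1}S^*)(\kf^r\oplus W)$. This gives (1).

For (2), one may suppose $j\geq s$. Let $d$ be the least integer greater than $\frac23(j-s)$. By Proposition \ref{prop:flat}, the functor in question is a quotient of $\tor^\cala_s(\kf,p_{d-1}S^*)^j$, which lies in $\f_{d-1}$.
\end{proof}

\begin{rem}
For $d\geq2(n-d)$, Proposition \ref{prop:flat} and (\ref{eqn:minimal}) give a finite resolution of $Q^n/Q^n[d-1]$ by sums of the functors $S^a/p_{d-1}S^a$. The composition factors of $Q^n/Q^n[d-1]$ can thus be written down using only the Euler characteristics $\sum_s(-1)^s\dim\tor^\cala_{s,t}(\kf,\kf)$. The individual groups will be obtained from its non-semisimple structure.
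\end{rem}

\section{The bar complex}
\label{sect:bar}

This section uses the functoriality of $S^*$ to resolve a trivial module by modules that are flat in a range.

For $1\leq j<r$, let $\mu_j:\kf^r\to\kf^{r-1}$ send $x_i$ to $x_i$ if $i\leq j$ and to $x_{i-1}$ if $i>j$. For any functor $F$, this induces a map $\cre_r(F;W)\to\cre_{r-1}(F;W)$, since the composite of $\mu_j$ with setting a variable to zero factors through setting a variable to zero.

\begin{defn}
For $k\geq1$, $F\in\f$ and $s\in\nat$, let
\[
C^k_s(F;W):=\bigoplus_{\substack{J\subset\{1,\ldots,k+s-1\}\\|J|=s}}\cre_{k+s}(F;W).
\]
On the summand indexed by $J=\{j_1<\cdots<j_s\}$, the differential is $\sum_{a=1}^s(-1)^{a-1}F(\mu_{j_a}\oplus\mathrm{id}_W)$. The $a$th term takes values in the summand indexed by $\{j_1,\ldots,j_{a-1},j_{a+1}-1,\ldots,j_s-1\}$.
\end{defn}

This is a complex, because $\mu_{j'-1}\mu_j=\mu_j\mu_{j'}$ for $j<j'$. It is exact as a functor of $F$ and vanishes on $\f_{k-1}$.

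\begin{lem}\label{lem:resolution}
The complex $C^k_\bullet(S^*;W)$ is a resolution of the $\cala$-module $\Sigma^kS^*(W)$ by $\frac{3k}2$-flat modules, naturally in $W$.
\end{lem}

\begin{proof}
The complex $B_\bullet:=C^1_\bullet(S^*;0)$ has $B_s=\overline{P}^{\otimes(s+1)}$, and its differential is the alternating sum of the products of adjacent factors. It is the normalized bar complex calculating $\tor^{\kf[x]}_*(\overline{P},\kf)$. Since $\overline{P}$ is free over $\kf[x]$ on $x$, this is a resolution of $\Sigma\kf$.

In general, a subset $J$ divides $x_1,\ldots,x_{k+s}$ into $k$ consecutive blocks, with $x_j$ and $x_{j+1}$ in the same block exactly when $j\in J$. By (\ref{eqn:cross}), this identifies $C^k_\bullet(S^*;W)$ with $B_\bullet^{\otimes k}\otimes S^*(W)$. The Künneth theorem and Corollary \ref{cor:flat}(1) complete the proof.
\end{proof}

\begin{thm}\label{thm:bar}
Let $k\geq1$ and $2n\leq3k$. For $M\in\calm_{[0,n]}$, there are isomorphisms
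\[
H_s\big(C^k_\bullet(\Theta M;W)\big)\cong\tor_s\big(M,\Sigma^kS^*(W)\big)
\]
that are natural in $M$ and $W$ and compatible with connecting morphisms. In particular, if $k\geq2t$, then
\[
H_s\big(C^k_\bullet(Q^{k+t};W)\big)\cong\tor^\cala_s\big(\kf,S^*(W)\big)^t .
\]
\end{thm}

\begin{proof}
Cross-effects are exact, so $C^k_\bullet(\Theta M;W)\cong M\otimes_\cala C^k_\bullet(S^*;W)$. The module $M$ is filtered by modules $\kf[j]$ with $j\leq\frac{3k}2$. Hence $\tor_a(M,N)=0$ for $a\geq1$ and every $\frac{3k}2$-flat module $N$. The resolution of Lemma \ref{lem:resolution} can therefore be used to calculate $\tor_*(M,-)$. For the last statement, take $M=\kf[k+t]$.
\end{proof}

\begin{exam}
Take $p=2$, $k=2$, $t=1$ and $W=0$. The space $\cre_2(Q^3;0)$ is spanned by the class $[x_1^2x_2]=[x_1x_2^2]$, and $\cre_3(Q^3;0)$ is spanned by $[x_1x_2x_3]$. The complex is the sum map $\mathbb{F}_2^2\to\ft$. Its homology is one-dimensional, in degree $1$, and is dual to $h_0$.
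\end{exam}

\section{Extensions of symmetric powers by indecomposables}
\label{sect:ext}

The result of this section, Proposition \ref{prop:key}, says that $S^m$ behaves towards $Q^j$ as the free module $\cala[m]$ does towards $\kf[j]$, in cohomological degrees $0$ and $1$.

\subsection{The $\ext$ algebra of the symmetric powers}

\begin{nota}
Let $\cale^i_a$ be the left $\cala$-module $\ext^i_\f(S^a,S^*)$, and let $\cale:=\bigoplus_{i,a}\cale^i_a$. An element of $\ext^i_\f(S^a,S^b)$ is said to have tridegree $(i,a,b)$.
\end{nota}

The coproduct of the source and the product of the target make $\cale$ into an algebra. The Cartan formula holds in $\cale$, since it holds in $S^*$. The following calculation is taken from the literature.

\begin{thm}\label{thm:FFSS}
\cite[Theorem 6.3]{FFSS}
The algebra $\cale$ is a divided power algebra with one generator in each of the tridegrees
\[
(2lp^h,1,p^h)\quad(h,l\geq0),\qquad\qquad(2lp^h-2,p^h,1)\quad(h,l\geq1).
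\]
In particular, $\cale^i_a=0$ for $i$ odd.
\end{thm}

\begin{lem}\label{lem:connectivity}
If $G$ is a finite functor of degree at most $e$, then $\ext^i_\f(S^m,G)=0$ for $i<2(m-e)$.
\end{lem}

\begin{proof}
Theorem \ref{thm:FFSS} shows that $\ext^i_\f(S^a,S^1)=0$ for $i<2(a-1)$. By the exponential property of $S^*$ \cite[Section 1]{FFSS},
\[
\ext^*_\f(S^m,T^r)\cong\bigoplus_{a_1+\cdots+a_r=m}\ \bigotimes_{l=1}^r\ext^*_\f(S^{a_l},S^1).
\]
This proves the statement for $G=T^r$ with $r\leq e$.

In general, argue by induction on $i$. One may assume that $G$ is simple, so that it embeds in $T^r$ for some $r\leq e$. The exact sequence
\[
\ext^{i-1}_\f(S^m,T^r/G)\to\ext^i_\f(S^m,G)\to\ext^i_\f(S^m,T^r)
\]
gives the inductive step.
\end{proof}

\begin{prop}\label{prop:ext_flat}
For $i,m\in\nat$, the module $\cale^i_m$ is $(\frac{3m}2-i)$-flat.
\end{prop}

\begin{proof}
Let $\cale^0:=\bigoplus_a\cale^0_a$, and let $\overline{\cale}$ be the quotient of $\cale$ by the ideal generated by the $\cale^0_a$ with $a>0$. This ideal is stable under $\cala$. By Theorem \ref{thm:FFSS}, $\cale$ is free over $\cale^0$, with a basis formed by the divided power monomials in the generators of positive cohomological degree.

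Each of these generators has a tridegree $(i',a,b)$ with $i'+b\geq\frac{3a}2$. Indeed, $a=1$ and $i'\geq2$ for the first family, while $a\geq2$ and $i'+b\geq2a-1$ for the second. The inequality is additive, so it holds for the monomials. Thus $\overline{\cale}{}^i_c$ is concentrated in degrees $\geq\frac{3c}2-i$.

For $0\leq c\leq m$, let $J_c\subset\cale^i_m$ be the sum of the subspaces $\cale^0_{m-a}\cdot\cale^i_a$ with $a\leq c$, and put $J_{-1}=0$. By the Cartan formula these are $\cala$-submodules, and $J_m=\cale^i_m$. Multiplication induces an $\cala$-linear surjection
\[
\cale^0_{m-c}\otimes\overline{\cale}{}^i_c\longrightarrow J_c/J_{c-1},
\]
which is bijective because $\cale$ is free over $\cale^0$.

Now $\cale^0_{m-c}\cong F(m-c)$ by (\ref{eqn:standard}), and this module is $\frac32(m-c)$-flat by Lemma \ref{lem:flat}(5). Lemma \ref{lem:flat}(3) shows that each $J_c/J_{c-1}$ is $(\frac{3m}2-i)$-flat, and the result follows.
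\end{proof}

\subsection{Passage to indecomposables}

\begin{prop}\label{prop:key}
Let $m,j\in\nat$ and set $\delta:=\frac{3m}2-j$.
\begin{enumerate}
\item If $\delta\geq1$, then $\hom_\f(S^m,Q^j)$ is zero for $j\neq m$, and is one-dimensional, spanned by the projection, for $j=m$.
\item If $\delta\geq2$, then $\ext^1_\f(S^m,Q^j)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R_\bullet$ be the minimal resolution (\ref{eqn:minimal}) of $\kf[j]$. The complex $R_\bullet\otimes_\cala S^*$ is bounded, its terms are finite sums of symmetric powers, and its homology is $\tor^\cala_*(\kf,S^*)^j$. Let $\mathbb{H}^*$ denote the hyper-$\ext$ groups from $S^m$ to this complex. There are two convergent spectral sequences, with second pages
\[
{}'E^{i,-s}=\tor^\cala_s(\kf,\cale^i_m)^j,\qquad
{}''E^{i,-s}=\ext^i_\f\big(S^m,\tor^\cala_s(\kf,S^*)^j\big).
\]
In each case the term of index $(i,-s)$ contributes to $\mathbb{H}^{i-s}$.

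By Proposition \ref{prop:ext_flat}, a term ${}'E^{i,-s}$ with $s\geq1$ vanishes unless $j\geq\frac{3m}2-i+s$, that is, unless $i-s\geq\delta$. So, if $\delta\geq1$, the space $\mathbb{H}^0$ is a subquotient of
\[
{}'E^{0,0}=(\kf\otimes_\cala F(m))^j,
\]
which is $\kf$ for $j=m$ and zero otherwise. If $\delta\geq2$, then $\mathbb{H}^1$ is a subquotient of ${}'E^{1,0}$, which is zero since $\cale^1_m=0$.

By Corollary \ref{cor:flat}(2) and Lemma \ref{lem:connectivity}, a term ${}''E^{i,-s}$ with $s\geq1$ vanishes unless $i\geq2m-\frac43(j-s)$. This inequality reads $i-s\geq\frac13(4\delta+s)$. For $\delta\geq0$, it implies $i-s>\delta$.

The differentials leaving ${}''E^{i,0}=\ext^i_\f(S^m,Q^j)$ have targets of total degree $i+1$ with $s\geq1$. They are therefore zero when $i+1\leq\delta$. In that case the edge morphism $\mathbb{H}^i\to\ext^i_\f(S^m,Q^j)$ is surjective. Taking $i=0$ and $i=1$ proves the two statements, the projection $S^m\to Q^m$ being non-zero.
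\end{proof}

\begin{rem}
The bound in (1) cannot be relaxed to $\delta\geq0$. For $p=2$, the subfunctor $Q^3[2]\subset Q^3$ is isomorphic to $S^2$ (see \cite[Section 6]{Powell}).
\end{rem}

\section{The equivalence of categories}
\label{sect:equivalence}

Throughout this section, $d<n$ are natural numbers with $d\geq2(n-d)+2$; equivalently, $\frac{3d}2-n\geq1$. The full subcategory $\calq\subset\calc_d$ consists of the objects having a finite filtration with quotients among $Q^{d+1},\ldots,Q^n$. It is closed under extensions, hence is an exact category.

For $d\leq m\leq n$, let $P[m]$ denote the projective object of $\calm_{[d,n]}$ obtained by truncating $\cala[m]$.

\begin{lem}\label{lem:exact}
The functor $\Theta:\calm_{[d,n]}\to\calc_d$ is exact, and the projection $S^m\to\Theta P[m]$ is an isomorphism in $\calc_d$.
\end{lem}

\begin{proof}
The functor is right exact. For $j\leq n$, Corollary \ref{cor:flat}(2) shows that $\tor_1(\kf[j],S^*)$ lies in $\f_{d-1}$. The same then holds for $\tor_1(M,S^*)$, for all $M\in\calm_{[d,n]}$, which gives exactness. The kernel of $S^m\to\Theta P[m]$ is a sum of images of functors $S^a$ with $a<d$, so it lies in $\f_{d-1}$.
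\end{proof}

\begin{lem}\label{lem:projective}
Let $M'\in\calm_{[d+1,n]}$.
\begin{enumerate}
\item For $d\leq m\leq n$, the map $\hom_\calm(P[m],M')\to\hom_{\calc_d}(\Theta P[m],\Theta M')$ is bijective.
\item For $d<m\leq n$, one has $\ext^1_{\calc_d}(\Theta P[m],\Theta M')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\Theta P[m]$ with $S^m$. By Lemma \ref{lem:connectivity}, $\ext^i_\f(S^m,G)$ vanishes for finite $G\in\f_{d-1}$ if $i\leq1$, and also for $i=2$ when $m>d$. Lemma \ref{lem:quotient} therefore applies to $X=S^m$.

Suppose first that $M'=\kf[j]$. The number $\delta=\frac{3m}2-j$ is at least $1$, and it exceeds $2$ when $m>d$. Both statements follow from Proposition \ref{prop:key} and Lemma \ref{lem:quotient}.

The general case is by induction on the dimension of $M'$, using the exactness of $\Theta$. Statement (2) passes to extensions. For $m>d$, it shows that both sides of (1) are exact in $M'$, so (1) follows by the five lemma. For $m=d$, both sides of (1) vanish on simple modules, hence on all $M'$.
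\end{proof}

\begin{thm}\label{thm:equivalence}
The functor $\Theta$ induces an equivalence of exact categories $\calm_{[d+1,n]}\stackrel{\cong}{\to}\calq$.
\end{thm}

\begin{proof}
Fix $M'\in\calm_{[d+1,n]}$. Every $Y\in\calm_{[d,n]}$ has a presentation by finite sums of the modules $P[m]$. Lemmas \ref{lem:exact} and \ref{lem:projective}(1) thus give
\begin{equation}\label{eqn:full}
\hom_\calm(Y,M')\cong\hom_{\calc_d}(\Theta Y,\Theta M').
\end{equation}
In particular, $\Theta$ is fully faithful on $\calm_{[d+1,n]}$.

Given $M\in\calm_{[d+1,n]}$, choose an exact sequence $0\to Z\to P\to M\to0$ in $\calm_{[d,n]}$ in which $P$ is a finite sum of modules $P[m]$ with $m>d$. Then $\ext^1_\calm(M,M')$ is the cokernel of $\hom_\calm(P,M')\to\hom_\calm(Z,M')$. By Lemma \ref{lem:projective}(2), the group $\ext^1_{\calc_d}(\Theta M,\Theta M')$ is the cokernel of the corresponding map after applying $\Theta$. Hence (\ref{eqn:full}) gives
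\[
\ext^1_\calm(M,M')\cong\ext^1_{\calc_d}(\Theta M,\Theta M').
\]

The essential image of $\calm_{[d+1,n]}$ is therefore closed under extensions. It contains $Q^{d+1},\ldots,Q^n$ and, by exactness, is contained in $\calq$. So it is equal to $\calq$. Finally, an exact and faithful functor between abelian categories reflects exact sequences.
\end{proof}

\begin{cor}\label{cor:yoneda}
For $s\in\nat$ and $d<j\leq j+t\leq n$, there are isomorphisms
\[
\ext^{s,t}_\cala(\kf,\kf)\cong\ext^s_\calq(Q^{j+t},Q^j)
\]
compatible with Yoneda products. The natural map from this group to $\ext^s_{\calc_d}(Q^{j+t},Q^j)$ is a split monomorphism, and is bijective for $s\leq1$.
\end{cor}

\begin{proof}
The isomorphisms follow from Theorem \ref{thm:equivalence} and Section \ref{sect:background}. Bijectivity for $s\leq1$ holds because $\calq$ is full and closed under extensions.

It remains to construct a retraction. As $j>d$, the exact functor $C^j_\bullet(-;0)$ is defined on $\calc_d$. A class in $\ext^s_{\calc_d}(Q^{j+t},Q^j)$ thus has an iterated connecting morphism
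\[
H_s\big(C^j_\bullet(Q^{j+t};0)\big)\longrightarrow H_0\big(C^j_\bullet(Q^j;0)\big).
\]
Since $2n\leq3j$, Theorem \ref{thm:bar} identifies this with a linear form on $\tor^\cala_{s,t}(\kf,\kf)$. If the class is the image under $\Theta$ of $z\in\ext^s_\calm(\kf[j+t],\kf[j])$, that theorem also shows that the form is the connecting morphism of $z$. By (\ref{eqn:duality}), this is $z$ itself.
\end{proof}

\begin{exam}
For $p=2$ and $d<j,m\leq n$, the group $\ext^1_{\calc_d}(Q^m,Q^j)$ is $\ft$ if $m-j$ is a power of $2$, and is zero otherwise. The non-split extensions correspond to the classes $h_i$. Their Yoneda products in $\calc_d$ satisfy exactly the relations that hold in the Adams $E_2$-term, as long as the degrees stay between $d+1$ and $n$.
\end{exam}

\section{General linear groups at the prime $2$}
\label{sect:two}

In this section $\kf=\ft$, the integer $q\geq4$ is a power of $2$, and $0\leq t\leq q/2$. Note that $t\leq q-2$, and that $\tor^\cala_{s,t}(\ft,\ft)=0$ for $s>t$.

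\subsection{A square-zero operator}

Recall $V_q$, $\tau_b$, $\sigma_c$ and $u$ from the Introduction. Since $\sum_{b\neq0}b^{-1}=0$ and $\sigma_c\tau_b\sigma_c^{-1}=\tau_{cb}$, one has
\[
u^2=0,\qquad\sigma_cu\sigma_c^{-1}=cu.
\]
For an $\fq$-linear representation $Y$ of the group generated by the $\tau_b$ and $\sigma_c$, let $Y_s$ be the subspace on which each $\sigma_c$ acts by $c^{-s}$. Then $u$ maps $Y_s$ to $Y_{s-1}$. This defines a $\mathbb{Z}$-graded complex $Y_\bullet$ of period $q-1$. As $\mathbb{F}_q^\times$ has odd order, $H_s(Y_\bullet)$ is the corresponding eigenspace of $\ker u/\mathrm{im}\,u$.

\begin{lem}\label{lem:acyclic}
If a finite-dimensional $\fq$-linear representation of the translation group $\{\tau_b\}\cong\fq$ is induced from a proper subgroup, then $\ker u=\mathrm{im}\,u$ on it.
\end{lem}

\begin{proof}
By induction in stages, one may suppose that the subgroup has index $2$. It is then the kernel of $b\mapsto\mathrm{Tr}(cb)$ for some $c\neq0$. Every representation of a $2$-group is filtered by trivial ones, so it suffices to consider the permutation representation on the two cosets. On this, $u$ acts as $\beta(1+\tau)$, where $\tau$ exchanges the cosets and
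\[
\beta=\sum_{b\neq0}b^{-1}\mathrm{Tr}(cb)=\sum_{1\leq2^i<q}c^{2^i}\sum_{b\neq0}b^{2^i-1}=c.
\]
Since $\beta\neq0$, the result follows.
\end{proof}

\begin{thm}\label{thm:operator}
Let $Y:=\fq\otimes Q^{q+t}(V_q)$. For $0\leq s\leq q-2$, there is an isomorphism
\[
H_s(Y_\bullet)\cong\fq\otimes\tor^\cala_{s,t}(\ft,\ft).
\]
\end{thm}

\begin{proof}
Sorting monomials by the set of variables that occur gives a decomposition of $\cala$-modules
\[
S^*(V_q)=\bigoplus_{I\subset\fq}\overline{P}^{\otimes I},
\]
whose summands are permuted by the $\tau_b$ and $\sigma_c$. The empty set does not contribute to $Y$. Any other proper subset $I$ has a proper stabilizer in the translation group, so its orbit contributes nothing to the homology, by Lemma \ref{lem:acyclic}. Thus $Y$ may be replaced by $\kf[q+t]\otimes_\cala X$, where $X:=\fq\otimes\overline{P}^{\otimes q}$.

Now $X_\bullet$ is a complex of $\cala$-modules. Its terms are summands of $X$, hence are $\frac{3q}2$-flat by Corollary \ref{cor:flat}(1). In each degree, $X$ is the permutation representation on the monomials. The only monomial of degree less than $2q$ that is fixed by all translations is $\prod_ax_a$, which is also fixed by the $\sigma_c$. By Lemma \ref{lem:acyclic}, in degrees less than $2q$, the module $H_b(X_\bullet)$ is $\Sigma^q\fq$ if $q-1$ divides $b$ and is zero otherwise.

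Let $R_\bullet$ be the minimal resolution of $\kf[q+t]$. The double complex $R_a\otimes_\cala X_b$ is concentrated in $0\leq a\leq t$, so both of its spectral sequences converge. By flatness, its total homology is $H_*(\kf[q+t]\otimes_\cala X_\bullet)$. The other spectral sequence has
\[
E^2_{a,b}=\begin{cases}\fq\otimes\tor^\cala_{a,t}(\ft,\ft)&b\equiv0\bmod(q-1),\\0&\text{otherwise.}\end{cases}
\]
A non-zero differential would lower $a$ by at least $q>t$, so there is none. Since $t\leq q-2$, the only contribution to a total degree $s$ with $0\leq s\leq q-2$ is $E^2_{s,0}$.
\end{proof}

\subsection{Cohomology of general linear groups}

Three published results are needed. Write $\mathrm{Id}$ for the identity functor.
\begin{enumerate}
\item[(a)] (Pirashvili; see \cite{FLS}.) If $F(0)=G(0)=0$, then $\ext^*_\f(F\otimes G,\mathrm{Id})=0$.
\item[(b)] \cite{FLS} The group $\ext^i_\f(\Lambda^a,\mathrm{Id})$ is $\ft$ if $a$ is a power of $2$ and $i\equiv a-1\bmod2a$, and is zero otherwise.
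\item[(c)] (Betley \cite{Betley}, Suslin \cite[Appendix]{FFSS}.) For finite functors $F$, $G$ and fixed $i$, evaluation gives $\ext^i_\f(F,G)\cong H^i\big(GL(V);\hom(F(V),G(V))\big)$ when $\dim V$ is sufficiently large.
\end{enumerate}

\begin{thm}\label{thm:GL}
Let $\widehat{Q}:=Q^{q+t}/Q^{q+t}[q-1]$ and $0\leq s<2q$. For $\dim V$ sufficiently large,
\[
\ext^{s,t}_\cala(\ft,\ft)\cong\ext^{q-1+s}_\f(\widehat{Q},\mathrm{Id})\cong H^{q-1+s}\big(GL(V);\hom(\widehat{Q}(V),V)\big).
\]
\end{thm}

\begin{proof}
The second isomorphism is (c). For the first, put $\widehat{S}^*:=S^*/p_{q-1}S^*$, so that $\widehat{Q}=\kf[q+t]\otimes_\cala\widehat{S}^*$. Let $R_\bullet$ be the minimal resolution of $\kf[q+t]$. By Proposition \ref{prop:flat}, $R_\bullet\otimes_\cala\widehat{S}^*$ is a resolution of $\widehat{Q}$. Its terms are sums of functors $\widehat{S}^a$ with $q\leq a\leq q+t$. By (\ref{eqn:minimal}), the multiplicity space of $\widehat{S}^q=\Lambda^q$ in the $s$th term is $\tor^\cala_{s,t}(\ft,\ft)$.

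Suppose that $q<a<2q$. By (\ref{eqn:standard}), $\widehat{S}^a$ is filtered by the functors $\bigotimes_i\Lambda^{\omega_i}$ with $\sum2^i\omega_i=a$ and $\sum\omega_i\geq q$. If exactly one $\omega_i$ is non-zero, this functor is $\Lambda^a$, and $a$ is not a power of $2$. So (a) and (b) give $\ext^*_\f(\widehat{S}^a,\mathrm{Id})=0$.

The spectral sequence of the resolution therefore takes the form
\[
E_1^{s,i}=\ext^{s,t}_\cala(\ft,\ft)\otimes\ext^i_\f(\Lambda^q,\mathrm{Id})\Longrightarrow\ext^{s+i}_\f(\widehat{Q},\mathrm{Id}).
\]
The differential $d_1$ is zero by the minimality of $R_\bullet$. By (b), the non-zero rows are those with $i\equiv q-1\bmod2q$, and the non-zero columns satisfy $0\leq s\leq t<2q$. Hence the higher differentials vanish, and only $E_1^{s,q-1}$ contributes in total degree $q-1+s$.
\end{proof}

\begin{rem}
Theorem \ref{thm:operator} determines $\ext^{s,t}_\cala(\ft,\ft)$, for all $s$, from one representation $Q^n(V)$ with $\dim V\leq\max(4,4t)$. It would be interesting to know whether the line $\ext^{s,*}_\cala(\ft,\ft)$ can be recovered using a number of variables that depends only on $s$.
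\end{rem}

\end{document}
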